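\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Sup-norm of dihedral Maass forms and its thirty-second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a dihedral Maass form $\phi$ of fixed level and spectral parameter $T$ satisfies $\|\phi\|_\infty\ll T^{5/16+\eps}\|\phi\|_2$, improving Huang's exponent $3/8$. We also bound the thirty-second moment, over the dihedral family, of the supremum on a compact set. This gives the exponent $9/32$ on compact sets for almost all dihedral forms, and better lower bounds for the number of nodal domains. The proofs rest on a mean value estimate for theta functions on the Jacobi group, which we obtain by decoupling.
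\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sup-norm}

Let $\phi$ be an $L^2$-normalized Laplace eigenfunction on a hyperbolic surface, with eigenvalue $1/4+T^2$. On compact sets, local arguments give $\phi\ll T^{1/2}$, while one expects $\phi\ll T^\eps$. Iwaniec and Sarnak \cite{IS} used amplification to reach the exponent $5/12$ for Hecke--Maass forms. For Eisenstein series their method gives $3/8$ (Young \cite{Young}, Huang--Xu \cite{HX}), and Blomer \cite{Blomer} obtained the Weyl-type exponent $1/3$ on compact sets by van der Corput's method. Huang \cite{Huang} proved the exponent $3/8$ for dihedral Maass forms, which are the subject of this paper.

Fix a real quadratic field $K$ of discriminant $q$ and a nonzero integral ideal $\mathfrak f$. Let $\psi$ run over the primitive Hecke characters modulo $\mathfrak f$ of the form
\[
 \psi((\alpha))=\psi_{\rm f}(\alpha)\,\mathrm{sgn}(\Nm\alpha)^{\iota}\,|\alpha/\tilde\alpha|^{iT_\psi},\qquad \iota\in\{0,1\},\quad T_\psi\ge1,
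\]
where $\psi_{\rm f}$ is a character of $(\mathcal O_K/\mathfrak f)^\times$ and $\tilde\alpha$ is the conjugate of $\alpha$. There are $O(T)$ of them with $T_\psi\le T$. Maass \cite{Maass} showed that
\[
 \phi_\psi(x+iy)=y^{1/2}\sum_{\mathfrak a}\psi(\mathfrak a)K_{iT_\psi}(2\pi y\Nm\mathfrak a)\big(e(x\Nm\mathfrak a)+(-1)^\iota e(-x\Nm\mathfrak a)\big)
\]
is a cusp form of weight $0$, level $q\Nm\mathfrak f$ and spectral parameter $T_\psi$. The forms $\phi_k$ of \cite{Huang} are the case where $q$ is prime, $K$ has narrow class number one, and $\mathfrak f=\mathcal O_K$. By \cite{HL},
\begin{equation}\label{eq:L2}
 \|\phi_\psi\|_2=T_\psi^{o(1)}e^{-\pi T_\psi/2}.
\end{equation}

\begin{theorem}\label{thm:sup}
Uniformly in $z\in\mathbb H$ we have
\[
 |\phi_\psi(z)|\ll_{K,\mathfrak f,\eps}T_\psi^{5/16+\eps}\|\phi_\psi\|_2 .
\]
\end{theorem}

On a compact set, the same bound holds for the $\ell^{32}$-norm over the whole family.

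\begin{theorem}\label{thm:moment}
For every compact set $\mathcal K\subset\mathbb H$ we have
\[
 \sum_{T_\psi\le T}\ \sup_{z\in\mathcal K}\frac{|\phi_\psi(z)|^{32}}{\|\phi_\psi\|_2^{32}}\ll_{K,\mathfrak f,\mathcal K,\eps}T^{10+\eps}.
\]
In particular, for $\delta>0$, all but $O(T^{1-32\delta+\eps})$ of these forms satisfy
$\sup_{\mathcal K}|\phi_\psi|\le T^{9/32+\delta}\|\phi_\psi\|_2$.
\end{theorem}

Both exponents are below $1/3$. They fall short of the expected bounds, which are $T^\eps$ on compact sets and $T^{1/6+\eps}$ on the whole surface. The exponent $1/6$ is forced by the first Fourier coefficient at height $T/2\pi$.

\subsection{Nodal domains}

Take the forms $\phi_k$ of \cite{Huang}, whose spectral parameters are $T_k\asymp k$. Fix a compact segment $\beta$ of the imaginary axis, and let $N^\beta(\phi_k)$ count the nodal domains that meet $\beta$. Following Ghosh--Reznikov--Sarnak \cite{GRS}, Huang proved $N^\beta(\phi_k)\gg T_k^{1/8-\eps}$ for almost all $k$, and for all large $k$ under the Lindel\"of Hypothesis. Our theorems improve both statements.

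\begin{theorem}\label{thm:nodal}
For all but $O(T^{1-\eps/2})$ integers $k\in(T,2T]$ we have $N^\beta(\phi_k)\gg T_k^{7/32-\eps}$. Under the Lindel\"of Hypothesis for $L(s,\phi_k)$ we have $N^\beta(\phi_k)\gg T_k^{3/16-\eps}$ for all large $k$. The same bounds hold for the number of sign changes of $\phi_k$ on $\beta$.
\end{theorem}

\subsection{Key ideas}

We do not use amplification. The value $\phi_\psi(z)$ is the integral of a theta function along an orbit of $\C^\times$ in a finite-volume quotient $Y$ of $\mathrm{Sp}_4(\R)\ltimes\R^4$. Estimating the integrand trivially leads to the exponent $1/3$.

We instead regard the integral as a function on $Y$. Locally, this function has its frequencies near a surface in $\R^{12}$ whose critical decoupling exponent is $32$. Applying decoupling at every scale shows that a weighted $L^{32}$-norm of the function is $O(T^\eps)$. The function is essentially constant on sets of measure $T^{-10}$, and this gives the exponent $10/32$. The weight is needed because theta functions grow in the cusps of $Y$. We control it by counting lattice points, uniformly as $z$ moves into a cusp. For Theorem \ref{thm:moment} we show that short pieces of the orbits belonging to different forms are values of one function on $Y$, taken at points that are mostly well separated.

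The use of mean values to pass the Weyl exponent goes back to Bombieri--Iwaniec \cite{BI}, and Bourgain \cite{Bourgain} brought decoupling into their method. Theta sums have been bounded through heights on the Jacobi group by Marklof--Welsh \cite{MW}. A related renormalization for nilflows is due to Flaminio--Forni \cite{FF}. Our lattice point argument adapts an idea of Eskin--Margulis--Mozes \cite{EMM}. The decoupling inequality is proved by the method of Bourgain--Demeter--Guth \cite{BDG}, in the form given by Guo--Zorin-Kranich \cite{GZK}. Our surface is not covered by their theorem, so we give the proof.

\medskip
Section \ref{sec:prelim} sets up the theta integral, and \S\ref{sec:count} contains the lattice point estimate. Decoupling is proved in \S\ref{sec:dec} and applied in \S\ref{sec:mean}. The three theorems are proved in \S\S\ref{sec:sup}--\ref{sec:nodal}.

We write $e(x)=e^{2\pi ix}$, and $\avg$ denotes an average over a finite set. The parameter $T$ is large. Implied constants may depend on $K$, $\mathfrak f$, $\mathcal K$ and $\eps$. Outside \S\ref{sec:count}, the value of $\eps$ may change from line to line.

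\section{Preliminaries}\label{sec:prelim}

\subsection{The Jacobi group}

The facts in this subsection are standard; see \cite{Folland,MW}. We view $\C^2$, with coordinates $(v,w)$ and symplectic form $\Re(vw'-v'w)$, as the phase space of $L^2(\C)$. The letter $Z$ always denotes a real polynomial of degree at most two on $\C^2=\R^4$. Let $\widehat Z$ be its Weyl quantization, normalized by $\widehat w=(\pi i)^{-1}\partial/\partial v$, and put $\ee(Z)=\exp(2\pi i\widehat Z)$.

These operators preserve the Schwartz space and generate the Jacobi group $\widetilde G$. Its quotient by the scalars is the group $G$ of affine symplectic maps. We use the same letter for an element of $\widetilde G$ and its image in $G$, so that $g^{-1}\widehat Zg=\widehat{Z\circ g}$. The translation by $\xi=(v_0,w_0)$ lifts to
\[
 \rho(\xi)f(v)=e\big(\Re(w_0(v-v_0/2))\big)f(v-v_0).
\]
The real-linear changes of the variable $v$ with positive determinant form a subgroup $\mathcal G$. It acts linearly on $\C^2$ and preserves $\Re(vw)$. Its Lie algebra consists of the real bilinear forms in $v$ and $w$. It contains
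\[
 a_\zeta f(v)=e^{-\Re\zeta}f(e^{-\zeta}v),\qquad a_\zeta(v,w)=(e^\zeta v,e^{-\zeta}w)\qquad(\zeta\in\C),
\]
and $a_\zeta$ is central in $\mathcal G$ when $\zeta$ is real.

Let $\Theta(f)=\sum_{v\in\Z[i]}f(v)$. There is a subgroup $\Gamma$ of finite index in $\mathrm{Sp}_4(\Z)\ltimes\Z^4$ whose elements multiply $\Theta$ by scalars of modulus one. We normalize the Haar measure of the unimodular group $G$ so that $Y=\Gamma\backslash G$ has measure one. Let $\Lambda_g$ be the preimage of $\Z[i]^2$ under the linear part of $g$. Equivalently, it is the set of $\xi$ for which $\Theta\circ g\rho(\xi)$ is a multiple of $\Theta\circ g$. Opening the square and applying Poisson summation gives
\begin{equation}\label{eq:poisson}
 |\Theta(gf)|^2\le\sum_{\xi\in\Lambda_g}|\langle\rho(\xi)f,f\rangle|.
\end{equation}

\subsection{Dihedral forms as theta integrals}

Let $\mathfrak b$ run over integral representatives of the ideal classes, prime to $\mathfrak f$. Let $L\subset\R^2$ be the image of $\mathfrak{bf}$ under one of the maps $\alpha\mapsto(\alpha,\pm\tilde\alpha)/\sqrt{\Nm\mathfrak b}$, and let $L^*$ be its dual for the form $\beta_1\beta_2'+\beta_2\beta_1'$. Choose a totally positive unit $e^\ell>1$ that acts trivially on $L^*/L$. Then $T=T_\psi$ lies in $(\pi/\ell)\Z$. Writing $\mathfrak a=(\alpha)\mathfrak b^{-1}$, we see that $\phi_\psi$ is a linear combination, with bounded coefficients, of $O(1)$ series
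\[
 \vartheta_T(z)=y^{1/2}\sum_\beta|\beta_1/\beta_2|^{iT}K_{iT}(2\pi|\beta_1\beta_2|y)\,e(\beta_1\beta_2x).
\]
Here $\beta$ runs over the nonzero elements of a coset $\mathcal L\in L^*/L$, modulo the powers of the unit. The integral representation of $K_{iT}$ gives
\begin{equation}\label{eq:siegel}
 \vartheta_T(z)=\int_0^\ell y^{1/2}\sum_{\beta\in\mathcal L}e(\beta_1\beta_2x)\exp\big(-\pi y(\beta_1^2e^{-2u}+\beta_2^2e^{2u})\big)\,e^{2iTu}\,du .
\end{equation}
As $\mathcal L$ varies, the integrands are Siegel theta functions, which transform under $\SL_2(\Z)$ by unitary matrices independent of $u$ \cite[Theorem 4.1]{Borcherds}. By \eqref{eq:L2}, it therefore suffices to bound $e^{\pi T/2}\vartheta_T(z)$ for a fixed coset $\mathcal L$, with $|x|\le1/2$ and $y\ge1/2$.

The Fourier coefficients of $\vartheta_T$ are bounded by a divisor function. The usual estimates for $K_{iT}$ (see \cite[\S3]{Templier}) give
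\begin{equation}\label{eq:fourier}
 e^{\pi T/2}\vartheta_T(z)\ll T^\eps\big((T/y)^{1/2}+T^{1/6}\big).
\end{equation}

Now consider the functional
\[
 f\longmapsto\sum_{\beta\in\mathcal L}\int_\R f\big(iy^{-1/2}(t-\beta_1z)\big)e(t\beta_2)\,dt .
\]
It is composed of a change of variable of determinant one, a partial Fourier transform, and summation over $\mathcal L$. So it is a fixed multiple of $\Theta\circ g_z$, where $g_z\in\widetilde G$ depends continuously on $z$ and $g_z^{-1}g_{z'}\in\SL_2(\R)\subset\mathcal G$. It is invariant under $a_\ell$. Substituting $\rho(\xi)f$ for $f$, we find
\[
 \Lambda_z:=\Lambda_{g_z}=\big\{y^{-1/2}\big(i(\beta_1^*-\beta_1z),\ \beta_2^*-\beta_2\bar z\big):\ \beta\in L,\ \beta^*\in L^*\big\}.
\]
The vectors with $\beta=0$ form a sublattice $\Pi_0\subset i\R\times\R$ isometric to $y^{-1/2}L^*$. All other vectors have length $\gg y^{1/2}$, and $\Lambda_z$ is generated by vectors of length $O(y^{1/2})$. In particular,
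\begin{equation}\label{eq:ball}
 \#\{\xi\in\Lambda_z:0<|\xi|\le R\}\ll yR^2+R^4.
\end{equation}

Put $\mathcal R=\C/(\ell\Z+2\pi i\Z)$ and $m_T(f)=\int_\C f(v)|v|^{-1-2iT}dv$.

\begin{lemma}\label{lem:period}
For any Schwartz function $f$ with $m_T(f)\ne0$,
\[
 e^{\pi T/2}|\vartheta_T(z)|\asymp|m_T(f)|^{-1}\Big|\int_{\mathcal R}e^{2iT\Re\zeta}\,\Theta(g_za_\zeta f)\,d\zeta\Big|.
\]
\end{lemma}

\begin{proof}
As a functional of $f$, the integral is a rotation invariant distribution, homogeneous of the non-integral degree $-1-2iT$. Hence it is a multiple of $m_T$. For $f=e^{-\pi|v|^2}$ it is a fixed multiple of \eqref{eq:siegel}, and $|m_T(f)|\asymp|\Gamma(\frac12-iT)|\asymp e^{-\pi T/2}$.
\end{proof}

\subsection{Wave packets}

Put $M=(T/\pi)^{1/2}$ and
\[
 A_\zeta=e^{2iT\Re\zeta}a_\zeta=\ee\big(-\Re(\zeta(vw-M^2))\big),\qquad p_\zeta=(Me^\zeta,Me^{-\zeta}).
\]
Write $v=M+\lambda+\mu$ and $w=M-\lambda+\mu$. For $0<r\le1$, the \emph{$r$-coordinates} are $\lambda_r=\lambda/(Mr)$ and $\mu_r=2\mu/(Mr^2)$. Then
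\begin{gather}
 vw-M^2=2M\mu-\lambda^2+\mu^2=M^2r^2\big(\mu_r-\lambda_r^2+\tfrac14r^2\mu_r^2\big),\label{eq:quadric}\\
 \begin{split}\label{eq:torus}
 \lambda_r\circ a_\zeta&=r^{-1}\sinh\zeta+\lambda_r\cosh\zeta+\tfrac12r\mu_r\sinh\zeta,\\
 \mu_r\circ a_\zeta&=2r^{-2}(\cosh\zeta-1)+2r^{-1}\lambda_r\sinh\zeta+\mu_r\cosh\zeta.
 \end{split}
\end{gather}
Let $\|Z\|_r$ be the largest absolute value of a coefficient of $Z$ in $r$-coordinates, and put $X_r=M^2r^3$. In $r$-coordinates the symplectic form is $X_r$ times a fixed form. So $G$ becomes a fixed group of affine matrices, in which $\ee(Z)$ is the exponential of a matrix of size $\asymp\|Z-Z(p_0)\|_r/X_r$. We note that
\begin{equation}\label{eq:convert}
 g=1+O(\delta)\text{ in $r$-coordinates}\ \Longrightarrow\ g\text{ has linear part $1+O(\delta/r)$ in $(v,w)$}.
\end{equation}

Let $M^{1/3}\le N\le M^{1/2}$ be a parameter, and put $s=N/M$ and $\kappa=X_s=N^3/M\ge1$. A \emph{packet} is a function
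\[
 \Psi(v)=N^{-1}\varphi\big((v-M)/N\big)|v|^{2iT},
\]
where $\varphi$ is smooth and supported in the unit disc, with each derivative $O(1)$. Unless we say otherwise, $\varphi\ge0$ is fixed and nonzero, so that $m_T(\Psi)\asymp s$.

For a vector $\xi=(v,w)$ and a fixed $B\ge5$, define
\[
 |\xi|_*=\frac{|v|}N+\frac{|v+w|}{Ns},\qquad E(\xi)=1+|\xi|_*+\frac{|\xi|_*}{|v|/N+(1+|\xi|_*)/\kappa},\qquad H(g)=\sum_{\xi\in\Lambda_g}E(\xi)^{-B}.
\]
The norm $|\cdot|_*$ is equivalent to the Euclidean norm in $s$-coordinates. The height $H\geq1$ is a function on $Y$.

\begin{lemma}\label{lem:packet}
For any packet $\Psi$ and any $g\in\widetilde G$ we have $\Theta(g\Psi)\ll H(g)^{1/2}$. If $s\le r\le1$, $|\zeta|\le2r$ and $\|Z\|_r\ll r/s$, then $H(g\ee(Z)a_\zeta)\asymp H(ga_\zeta)$ and
\[
 \Theta(g\ee(Z)A_\zeta\Psi)=e(Z(p_\zeta))\,\Theta(gA_\zeta\Psi)+O\Big(\frac sr\|Z\|_rH(ga_\zeta)^{1/2}\Big).
\]
\end{lemma}

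\begin{proof}
Let $\xi=(v_0,w_0)$. The integral $\langle\rho(\xi)\Psi,\Psi\rangle$ vanishes unless $|v_0|\le2N$. After a shift of the variable, its phase is the real part of $w_0v+M^2\log\frac{v-v_0/2}{v+v_0/2}$. This function has derivative $v_0+w_0+O(s|v_0|)$ on $|v-M|\le10N$. Cauchy's estimates and integration by parts give
\[
 \langle\rho(\xi)\Psi,\Psi\rangle\ll\Big(1+\frac{N|v_0+w_0|}{1+Ns|v_0|}\Big)^{-B}\ll E(\xi)^{-B}.
\]
The first claim follows from \eqref{eq:poisson}.

Next, $\ee(Z)A_\zeta=e(Z(p_\zeta))A_\zeta\ee(Z')$ with $Z'=Z\circ a_\zeta-Z(p_\zeta)$. By \eqref{eq:torus} we have $\|Z'\|_r\ll\|Z\|_r$. As $Z'$ has no constant term, $\|Z'\|_s\ll(s/r)\|Z\|_r\ll1$. A linear map of the form $1+O(\delta/\kappa)$ in $s$-coordinates changes both $|\xi|_*$ and $|v|/N+(1+|\xi|_*)/\kappa$ by a factor $1+O(\delta)$. Hence $H(g\ee(tZ'))\asymp H(g)$ for all $g$ and $0\le t\le1$.

Finally, $\widehat w|v|^{2iT}=M^2v^{-1}|v|^{2iT}$. It follows that the quantizations of $\lambda_s$, $\mu_s$ and their conjugates send packets to packets. So $\widehat{Z'}\Psi$ is $\|Z'\|_s$ times a packet, and
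\[
 \frac d{dt}\Theta(gA_\zeta\ee(tZ')\Psi)\ll\|Z'\|_sH(ga_\zeta)^{1/2}.
\]
Integrating over $0\le t\le1$ completes the proof.
\end{proof}

\section{Counting lattice points}\label{sec:count}

Put $\theta=\theta(\zeta)=|\cos(2\Im\zeta)|$.

\begin{lemma}\label{lem:height}
Let $1/2\le y\le T^{3/8}$, $N=\max(M^{1/3},y^{1/2}T^{-\eps})$ and $B\ge5+2/\eps$. Then
\[
 \int_{\mathcal R}\theta^2H(g_za_\zeta)^2\,d\zeta\ll T^{11\eps}.
\]
If $y\ll1$, the factor $\theta^2$ may be omitted.
\end{lemma}

\begin{proof}
Take $0\le\Re\zeta\le\ell$ and put $\sigma=e^{-2\zeta}$, so that $|\sigma|\le1$ and $|\Re\sigma|\asymp\theta$. The lattice $\Lambda_{g_za_\zeta}$ consists of the vectors $(e^{-\zeta}v,e^\zeta w)$ with $(v,w)\in\Lambda_z$.

\emph{Case 1: $N>M^{1/3}$.} Let $R=T^{\eps/2}$. By \eqref{eq:ball}, the terms with $E>R$ contribute $O(R^{5-B}T)=O(1)$ to $H$. The other terms satisfy
\[
 |v|+|w|\ll RN=o(y^{1/2}),\qquad |w+\sigma v|\ll Rs|v|+R^2/N.
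\]
So they lie in $\Pi_0$, where $|\Im(w+\sigma v)|\asymp\theta|v|$. If $\theta\ge R^2s$, they lie in a rectangle with sides $O(R^2/(N\theta))$ and $O(R^2/N)$, and $H\ll T^{4\eps}/\theta$. If $\theta<R^2s$, they lie in a rectangle with sides $O(RN)$ and $O(R^2Ns)$, and $H\ll T^{4\eps}N^4s$. This last range contributes $O(T^{11\eps}N^{13}M^{-5})$ to the integral, which suffices because $N\le T^{3/16}$.

\emph{Case 2: $N=M^{1/3}$.} For $|\sigma|\le3$ and $1\le D\le N$, give $\Lambda_z$ the norm
\[
 |\xi|_{\sigma,D}=\big(D^{-2}|v|^2+D^2|w+\sigma v|^2\big)^{1/2}\gg|\xi|/D.
\]
Let $|\Pi|_{\sigma,D}$ be the covolume of a sublattice $\Pi$, and let $\alpha_j(\sigma,D)$ be the largest value of $|\Pi|^{-1}_{\sigma,D}$ in rank $j$. The normed lattice is a symplectic image of $\Z^4$, hence isometric to its dual. So $\alpha_3=\alpha_1\gg1$, and Minkowski's second theorem gives
\[
 H(g_za_\zeta)\ll\alpha_1(\sigma,N)+\alpha_2(\sigma,N).
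\]
Let $D$ run over those numbers $N,N/2,N/4,\dots$ that are at least $\max(1,y^{1/2}T^{-\eps})$, and let $D_0$ be the smallest. By \eqref{eq:ball},
\begin{equation}\label{eq:alpha1}
 \int_{|\sigma|\le3}\alpha_1(\sigma,D)^2d\sigma\le\sum_{0<|\xi|\ll D}\int_{|\sigma|\le3}\frac{d\sigma}{|\xi|_{\sigma,D}^2}\ll\sum_{0<|\xi|\ll D}\frac{\log T}{D^2|\xi|^2}\ll T^{3\eps}.
\end{equation}

Cover the unit disc by a grid of squares $S$ of side $D^{-2}$. The norms $|\cdot|_{\sigma,D}$ with $\sigma\in S$ are uniformly equivalent. We claim that every $\Pi$ of rank two satisfies
\begin{equation}\label{eq:contract}
 \int_S|\Pi|_{\sigma,N}^{-2}\,d\sigma\ll\int_S|\Pi|_{\sigma,D}^{-2}\,d\sigma .
\end{equation}
Take a basis $(v,w),(v',w')$ of $\Pi$. Put $\tilde w=w+\sigma v$, $\tilde w'=w'+\sigma v'$, $a=\Im(\bar vv')$ and $\Phi(\sigma)=\Im(\overline{\tilde w}\tilde w')$. Then
\[
 |\Pi|^2_{\sigma,D}=D^4\Phi^2+D^{-4}a^2+\tfrac12|\bar v\tilde w'-\bar v'\tilde w|^2+\tfrac12|v\tilde w'-v'\tilde w|^2 .
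\]
The last two squared moduli equal $|\nabla\Phi|^2$ and $|\nabla\Phi|^2-4a\Phi$. Hence
\begin{equation}\label{eq:covol}
 |\Pi|_{\sigma,D}\asymp D^2|\Phi|+|\nabla\Phi|+D^{-2}|a|.
\end{equation}
If $D^{-2}|a|\le D^2|\Phi|+|\nabla\Phi|$ throughout $S$, then \eqref{eq:contract} holds pointwise. Otherwise its right side is $\asymp a^{-2}$. In that case write $\Phi=a(|\sigma-\sigma_0|^2-b)$. The left side is then
\[
 \ll a^{-2}\int_\R(N^2|t-b|+N^{-2})^{-2}dt\ll a^{-2}.
\]
This proves the claim.

Call a primitive $\Pi$ of rank two \emph{short} at $(\sigma,D)$ if $|\Pi|_{\sigma,D}\le c/\alpha_1(\sigma,D)$, where $c$ is a small constant. Distinct primitive sublattices of rank two satisfy $|\Pi||\Pi'|\ge|\Pi\cap\Pi'||\Pi+\Pi'|\gg\alpha_1^{-2}$. So for each $D$ and $S$, at most one $\Pi$ is short somewhere on $S$. If $\Pi\ne\Pi_0$, a reduced basis of $\Pi$ at $(\sigma,D_0)$ contains a vector of norm $\gg y^{1/2}/D_0\gg1$. Thus $\Pi$ is not short at $(\sigma,D_0)$. When $y\ll1$ the same is true of $\Pi_0$.

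Suppose that $\alpha_2(\sigma,N)$ is attained by a sublattice $\Pi$ that is not short at $(\sigma,D_0)$. If $\Pi$ is not short at $(\sigma,N)$, then $\alpha_2\ll\alpha_1$ there. Otherwise there is a $D$ such that $\Pi$ is short at $(\sigma,D)$ but not at $(\sigma,D/2)$. Then $\Pi$ is determined by $D$ and the square $S\ni\sigma$, and $|\Pi|_{\cdot,D}^{-1}\asymp\alpha_1(\cdot,D)$ on $S$. Summing \eqref{eq:contract} over $S$ and $D$ and using \eqref{eq:alpha1}, we see that all such $\sigma$ contribute $O(T^{4\eps})$ to $\int\alpha_2(\sigma,N)^2d\sigma$.

Only $\Pi_0$ remains, and \eqref{eq:covol} gives $|\Pi_0|_{\sigma,N}\gg N^2\theta/y\ge T^{-2\eps}\theta$.
\end{proof}

\section{A decoupling inequality}\label{sec:dec}

Let $V$ be the space of real polynomials in $u\in\C$ spanned by the real and imaginary parts of
\[
 u^a\bar u^b\quad(1\le a+b\le3),\qquad u^4,\qquad|u|^4.
\]
Modulo constants, $V$ is invariant under translations and dilations of $u$. For $1\le k\le4$ let $V_k$ be the subspace of polynomials of degree at most $k$, and put $n_k=\dim V_k$. Set $n_0=p_0=0$ and $p_k=p_{k-1}+k(n_k-n_{k-1})$. Thus
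\[
 (n_1,\dots,n_4)=(2,5,9,12),\qquad(p_1,\dots,p_4)=(2,8,20,32).
\]
For $t\ge2$ define $\nu(t)\le t$ by $1/\nu(t)=4/15+7/(15t)$. Note that $\nu(2)=2$ and $\nu(32)=32/9$.

Fix $C\ge1$. For a dyadic square $J\subset[0,1]^2$ let
\[
 \mathcal U_J=\big\{\xi\in V_k^*:\ |\xi(P)-c|\le C\sup\nolimits_J|P-c|\ \text{ for all }P\in V_k,\ c\in\R\big\}.
\]
These sets increase with $J$ and are compatible with affine rescaling of $u$. If $J$ has side $\delta$, thickening $\mathcal U_J$ by $O(\delta^k)$ only changes $C$ by $O(1)$.

\begin{proposition}\label{prop:dec}
Let $1\le k\le4$, $p=p_k$ and $\nu=\nu(p)$. For each dyadic square $J$ of side $\delta$, let $f_J\in L^p(V_k)$ have Fourier support in $\mathcal U_J$. Then
\[
 \Big\|\delta\sum_Jf_J\Big\|_p\ll_{C,\eps}\delta^{-\eps}\Big(\avg_J\|f_J\|_p^\nu\Big)^{1/\nu}.
\]
\end{proposition}

We use two known results.

\smallskip
(A) \emph{Decoupling for complex curves} \cite[Theorem 1.3]{Schippa}. Let $f_J$ be functions on $\C^k$. Suppose that $f_J$ has Fourier support in a fixed dilate of the complex $\delta\times\delta^2\times\dots\times\delta^k$ box osculating the curve $(u,\dots,u^k)$ over $J$. Then
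\[
 \Big\|\sum f_J\Big\|_{k(k+1)}\ll\delta^{-\eps}\Big(\sum\|f_J\|_{k(k+1)}^2\Big)^{1/2}.
\]

(B) \emph{The Kakeya--Brascamp--Lieb inequality} (\cite[Theorem 1.2]{BBFL}, with the criterion of \cite{BCCT}). Let $\pi_1,\dots,\pi_m:\R^n\to\R^{n'}$ be surjective linear maps, with $m\ge n$. Suppose that $\avg_i\dim\pi_iW\ge(n'/n)\dim W$ for every subspace $W$. Let $\mathbb T_i$ be finite collections of $\delta$-neighbourhoods of affine $(n-n')$-planes whose directions are sufficiently close to $\ker\pi_i$. Then
\[
 \int_{[-1,1]^n}\prod_i\Big(\sum_{\mathcal T\in\mathbb T_i}1_{\mathcal T}\Big)^{n/(n'm)}\ll\delta^{n-\eps}\prod_i(\#\mathbb T_i)^{n/(n'm)}.
\]
By repetition, the planes may carry nonnegative weights.

\subsection{Transversality}

Let $j_u^l:V_k\to\R^{n_l}$ record the derivatives of orders $1,\dots,l$ at $u$.

\begin{lemma}\label{lem:BL}
There is an absolute integer $C_1$ with the following property. Let $u_1,\dots,u_m$ lie in the closures of $m=C_1D$ distinct dyadic squares of side $1/D$. Then $\avg_i\dim j^l_{u_i}W\ge(n_l/n_k)\dim W$ for all $1\le l<k$ and all subspaces $W\subset V_k$.
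\end{lemma}

\begin{proof}
Let $0\ne W\ne V_k$. We show that the inequality $n_k\dim j_u^lW\ge n_l\dim W$ either holds for all $u$, or holds strictly for generic $u$. This suffices. Indeed, in the second case strictness can fail only on the zero set of a nonzero minor, which has bounded degree and so meets $O(D)$ of the squares \cite{Wongkew}.

We work on the open set where all the ranks $\dim j_u^lW$ are maximal. Let $W_l(u)$ be the space of Taylor forms of degree $l$ at $u$ of the elements of $W\cap\ker j_u^{l-1}$, and put $h_l=\dim W_l(u)$. Then $\dim j_u^lW=h_1+\dots+h_l$. Take a smooth family $P_u\in W\cap\ker j_u^l$ and differentiate the relation $j_u^lP_u=0$ in $u$. This shows that the first derivatives of any form in $W_{l+1}(u)$ lie in $W_l(u)$.

On binary forms of a given degree, the kernel of a directional derivative is spanned by a power of a linear form. A proper subspace misses some such power. Hence $h_l\ge\min(h_{l+1},l+1)$.

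Suppose first that $h_2=3$. Then $h_1=2$, and strictness is clear for $l\le2$. For $l=3$ we need $5+h_3>3h_4$, which holds if $h_4\le2$. If $h_4=3$, then $h_3=4$, because the derivatives of the quartic forms in $V$ span all cubic forms. That would force $W=V$.

Suppose next that $h_2\le2$. Then the $h_l$ are non-increasing, so $\dim j_u^lW\ge(l/k)\dim W$. We have $l/k>n_l/n_k$ except when $(k,l)=(4,3)$, where equality holds. In that case only $h=(1,1,1,1)$ and $h=(2,2,2,2)$ remain. The first is impossible, since $V$ contains no fourth power of a nonzero real linear form.

In the second we claim that $\dim j^3_{u_0}W\ge6$ for every $u_0$. If not, $W$ contains $\Re(u-u_0)^4$, $\Im(u-u_0)^4$ and $|u-u_0|^4$, modulo constants. At a generic point $u$, the space $W$ is annihilated by a real operator $\mathcal D_2+\mathcal D_1$, where
\[
 \mathcal D_2=a\partial^2+b\partial\bar\partial+\bar a\bar\partial^2\ne0
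\]
and $\mathcal D_1$ is a vector field. Now $\mathcal D_2$ kills $W_2(u)$, and hence it kills the two-dimensional space $W_4(u)$. This forces $a=0$. Applying the operator to $(u-u_0)^4$ gives $\mathcal D_1=0$. Applying it to $|u-u_0|^4$ then gives $b=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dec}}

We use induction on $k$, for all $C$ at once. The case $k=1$ is Plancherel's theorem. Let $k\ge2$, let $\mathrm{Dec}(\delta)\le\delta^{-1}$ be the best constant, and put
\[
 \eta=\limsup_{\delta\to0}\frac{\log\mathrm{Dec}(\delta)}{\log(1/\delta)}.
\]
Suppose that $\eta>0$. Normalize $\avg_J\|f_J\|_p^\nu=1$. For a dyadic square $I$ of side $|I|\ge\delta$ put $F_I=(\delta/|I|)\sum_{J\subset I}f_J$. By rescaling,
\begin{equation}\label{eq:rescale}
 \Big(\avg_{|I|=\sigma}\|F_I\|_p^\nu\Big)^{1/\nu}\le\mathrm{Dec}(\delta/\sigma).
\end{equation}

Let $\varpi_R$ be the probability density on $V_k$ proportional to $(1+|P|/R)^{-100}$, and put $\|F\|_{t,P,R}=(|F|^t*\varpi_R)(P)^{1/t}$. Let $D$ be a large power of two and $m=C_1D$. For distinct squares $I_1,\dots,I_m$ of side $1/D$, for $2\le t\le p$ and for small $a,b>0$, define
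\[
 \mathcal A_t(a,b)=\bigg\|\prod_{i=1}^m\Big(\avg_{I\subset I_i}\|F_I\|_{t,P,\delta^{-b}}^{\nu(t)}\Big)^{1/(m\nu(t))}\bigg\|_{L^p(dP)}.
\]
Here $|I|$ is $\delta^a$ rounded down to a power of two. Let $\eta_t(a,b)$ be the growth exponent, defined like $\eta$, of the supremum of $\mathcal A_t(a,b)$ over all normalized data and all $I_1,\dots,I_m$.

\medskip
\emph{Step 1. We have}
\begin{equation}\label{eq:apriori}
 \eta a\le\eta-\eta_t(a,b)\le a+6b.
\end{equation}
The first inequality follows from \eqref{eq:rescale} and the inequalities of H\"older and Minkowski. The second is the argument of Bourgain--Guth \cite{BG}, as follows.

Apply (A) on the cosets of the subspace $\{\Re\sum_{j\le k}c_ju^j\}$ of $V_k$. Interpolate with the triangle inequality in $L^\infty$, using smooth Fourier cutoffs. This gives decoupling in $L^p$ with the sequence norm $\ell^{\nu'}$, where $1/\nu'=1-k(k+1)/(2p)$. Now let $\mathcal S$ be a set of $m$ squares of side $1/D$, and let $g_I$ have Fourier support within $D^{-k}$ of $\mathcal U_I$. By H\"older's inequality,
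\[
 \Big\|D^{-1}\sum_{I\in\mathcal S}g_I\Big\|_p\ll D^{\frac1\nu-\frac{k(k+1)}{2p}+\eps}\Big(\avg_{|I|=1/D}\|g_I\|_p^\nu\Big)^{1/\nu}.
\]
Apart from $\eps$, the exponent is $-\frac1{20},-\frac1{100},-\frac1{32}$ for $k=2,3,4$. We fix $D$ so large that the whole constant is at most $1/2$.

Take a Schwartz function $\chi$ with $\|\chi\|_p=1$ and Fourier support in the ball of radius $D^{-k}$. For given $P$ put $g_I=F_I\,\chi(\cdot-P)$, and let $\mathcal S$ consist of the $m$ squares with the largest $\|g_I\|_p$. Then
\[
 \Big\|D^{-1}\sum_Ig_I\Big\|_p\le\tfrac12\Big(\avg_I\|g_I\|_p^\nu\Big)^{1/\nu}+D\prod_{I\in\mathcal S}\|g_I\|_p^{1/m}.
\]
Since $F_I$ has bounded Fourier support, $\|g_I\|_p\ll_D\|F_I\|_{2,P,1}\le\delta^{-6b}\|F_I\|_{t,P,\delta^{-b}}$. Passing to squares of side $\delta^a$ by the triangle inequality costs $O(\delta^{-a})$. Taking norms in $L^p(dP)$, we obtain
\[
 \mathrm{Dec}(\delta)\le\tfrac12\mathrm{Dec}(D\delta)+O\big(\delta^{-a-6b}\sup\mathcal A_t(a,b)\big).
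\]
As $\eta>0$, iteration gives the second inequality in \eqref{eq:apriori}.

\medskip
\emph{Step 2. For $l<k$ and $a\le b/l$ we have $\eta_{p_l}(a,b)\le\eta_{p_l}(b/l,b)$.}

Multiply $F_I$ by translates of a Schwartz function at scale $\delta^{-b}$ with Fourier support in the ball of radius $\delta^b$. On each coset of $V_l$, the rescaled induction hypothesis decouples the product into squares of side $\delta^{b/l}$. Average the $p_l$-th powers over the translates against $\varpi_{\delta^{-b}}$, and use Minkowski's inequality. This gives $\mathcal A_{p_l}(a,b)\ll\delta^{-\eps}\mathcal A_{p_l}(b/l,b)$.

\medskip
\emph{Step 3. Put $t_l=pn_l/n_k$. For $l<k$ we have $\eta_{t_l}(a,la)\le\eta_{t_l}(a,(l+1)a)$.}

Write $t=t_l$, $R=\delta^{-la}$ and $R'=\delta^{-(l+1)a}$. Fix a ball $\mathcal B$ with centre $P_0$ and radius $R'$. Put $G_I(P)=\|F_I\|_{t,P,R}$ and $b_I=\|F_I\|_{t,P_0,R'}$. Let $\mathcal N_I=\ker j^l_u$, where $u$ is the centre of $I$.

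For $P\in\mathcal N_I$ and $\xi\in\mathcal U_I$ we have $\xi(P)-P(u)\ll|P|/R'$. So $|F_I|^t$ is dominated by its convolution with the probability measure on $\mathcal N_I$ of density proportional to $(1+|P|/R')^{-200}$. The same then holds for $G_I^t$. The resulting majorant of $G_I^t$ changes by a bounded factor under translations of size $O(R)$, and under translations of size $O(R')$ along $\mathcal N_I$. Its mean over any fixed dilate of $\mathcal B$ is $O(b_I^t)$. Hence on $\mathcal B$ the function $G_I^t$ is at most a weighted sum of indicator functions of $R$-neighbourhoods of translates of $\mathcal N_I$, of total weight $O((R'/R)^{n_l}b_I^t)$.

By Lemma \ref{lem:BL} and compactness, (B) applies after a bounded subdivision of the $I_i$. Since $p/t=n_k/n_l$, it gives
\[
 \frac1{|\mathcal B|}\int_{\mathcal B}\prod_i\Big(\avg_{I\subset I_i}G_I^tb_I^{\nu(t)-t}\Big)^{p/(tm)}\ll\delta^{-\eps}\prod_i\Big(\avg_{I\subset I_i}b_I^{\nu(t)}\Big)^{p/(tm)}.
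\]
By H\"older's inequality,
\[
 \avg G_I^{\nu(t)}\le\big(\avg G_I^tb_I^{\nu(t)-t}\big)^{\nu(t)/t}\big(\avg b_I^{\nu(t)}\big)^{1-\nu(t)/t}.
\]
Combining the two bounds and integrating over $P_0$ proves the claim.

\medskip
\emph{Step 4.} By \eqref{eq:apriori}, the quantity
\[
 \gamma_t(a,b)=t\liminf_{x\to0^+}x^{-1}\big(\eta-\eta_t(xa,xb)\big)
\]
is finite. It is homogeneous of degree one in $(a,b)$. Since $1/\nu(t)$ is affine in $1/t$, H\"older's inequality shows that $\gamma_t$ is concave in $t$ and that $\gamma_t/t$ is non-increasing. Put
\[
 x_0=0,\qquad x_l=\gamma_{p_l}(1/l,1),\qquad d_l=\frac{x_l-x_{l-1}}{p_l-p_{l-1}}.
\]
By \eqref{eq:apriori} we have $x_k>0$. One checks that $p_l<t_l<p_{l+1}$ for $1\le l<k$. So Step 2 and concavity (monotonicity, for the first inequality when $l=1$) give
\[
 \gamma_{t_l}\big(\tfrac1l,1\big)\le x_l+(t_l-p_l)d_l,\qquad\gamma_{t_l}\big(\tfrac1{l+1},1\big)\ge x_l+(t_l-p_l)d_{l+1}.
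\]
Step 3 says that $l\gamma_{t_l}(\frac1l,1)\ge(l+1)\gamma_{t_l}(\frac1{l+1},1)$. Therefore
\[
 (t_l-p_l)\big(ld_l-(l+1)d_{l+1}\big)\ge x_l\qquad(1\le l<k).
\]
We sum by parts, using $t_0=p_0$ and $t_k=p_k$:
\[
 \sum_{l<k}x_l\le\sum_{l=1}^k\Big(\frac p{n_k}-l\Big)(x_l-x_{l-1})=\Big(\frac p{n_k}-k\Big)x_k+\sum_{l<k}x_l.
\]
As $p<kn_k$, this contradicts $x_k>0$. Hence $\eta\le0$. \qed

\section{A mean value estimate}\label{sec:mean}

Let $Q\subset\C$ be a square of side $r\in[s,1]$ with sides parallel to the axes, and let $|b|\le1$ be measurable. Put
\[
 F_{Q,b}(g)=\frac1{rs}\int_Qb(\zeta)\Theta(gA_\zeta\Psi)\,d\zeta,\qquad W_Q(g)=\frac1{r^2}\int_QH(ga_\zeta)^2\,d\zeta.
\]
Then $R_{Q,b}=|F_{Q,b}|W_Q^{-1/4}$ is a function on $Y$, and $R_{Q,b}\ll r/s$ by Lemma \ref{lem:packet}.

For $P\in V$, let $Z_P$ be the unique real polynomial of degree at most two in $\lambda_r,\bar\lambda_r,\mu_r,\bar\mu_r$, without terms in $1,\lambda_r^2,\bar\lambda_r^2$, that equals $P(u)$ at $(\lambda_r,\mu_r)=(u,u^2)$. Then $\|Z_P\|_r\asymp|P|$, and by \eqref{eq:torus},
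\begin{equation}\label{eq:freq}
 Z_P(p_{ru})=P(u)+O(r^2|P|)\qquad(|u|\le2).
\end{equation}

\begin{proposition}\label{prop:mean}
We have $\|R_{Q,b}\|_{L^{32}(Y)}\ll T^\eps$.
\end{proposition}

\begin{proof}
Let $\mathcal J(r)$ be the supremum of these norms over $Q$ and $b$. By the invariance of the measure we may take $Q=r[0,1]^2$. Let $D$ be a large power of two, and suppose that $Ds\le r\le D^{-2}$. Let $J$ run over the dyadic squares of side $1/D$. For fixed $g$, define functions on $V$ by
\[
 f_J(P)=\frac D{rs}\int_{rJ}b(\zeta)e(Z_P(p_\zeta))\Theta(gA_\zeta\Psi)\,d\zeta,\qquad f=D^{-1}\sum_Jf_J.
\]
With constants independent of $D$, we have
\begin{equation}\label{eq:compare}
 \begin{split}
 R_{Q,b}(g\ee(Z_P))&\ll|f(P)|\,W_Q(g)^{-1/4}+|P|,\\
 |f_J(P)|\,W_{rJ}(g)^{-1/4}&\ll R_{rJ,b}(g\ee(Z_P))+|P|.
 \end{split}
\end{equation}
For $|P|\le r/s$ this follows from Lemma \ref{lem:packet}. For larger $P$ it is trivial, as both left sides are $O(r/s)$.

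Take a Schwartz function $\chi$ on $V$ with $\|\chi\|_{32}=1$ and Fourier support in the ball of radius $D^{-4}$. By \eqref{eq:freq}, the function $\chi f_J$ has Fourier support in $\mathcal U_J$, with an absolute constant $C$. Apply Proposition \ref{prop:dec}, and then H\"older's inequality with $\frac9{32}=\frac1{32}+\frac14$. Since $W_Q=\avg_JW_{rJ}$, we get
\[
 \frac{\|\chi f\|_{32}^{32}}{W_Q(g)^8}\ll D^\eps\avg_J\frac{\|\chi f_J\|_{32}^{32}}{W_{rJ}(g)^8}.
\]
Insert \eqref{eq:compare} on both sides and integrate over $Y$. The measure is invariant under $g\mapsto g\ee(Z_P)$, so
\[
 \mathcal J(r)\le C_\eps D^\eps\mathcal J(r/D)+O_D(1).
\]
Fix $D$ with $C_\eps\le D^\eps$ and iterate, using $\mathcal J(r)\ll_D1$ for $r\le Ds$. This proves the proposition for $r\le D^{-2}$. A larger square is cut into $D^4$ equal parts.
\end{proof}

Let $c$ be a small absolute constant, and put
\[
 \Omega_r=\{a_\zeta\ee(Z_P):|\zeta|\le cr,\ |P|\le c\}\subset G,\qquad W_r(g)=\frac1{r^2}\int_{|\zeta|\le r}H(ga_\zeta)^2\,d\zeta.
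\]
By \eqref{eq:torus}, any product of boundedly many elements of $\Omega_r$ and their inverses has the form
\begin{equation}\label{eq:product}
 a_\zeta\mathsf k,\qquad\text{with $|\zeta|\ll cr$ and $\mathsf k=1+O(1/X_r)$ in $r$-coordinates.}
\end{equation}

\begin{lemma}\label{lem:majorant}
Let $s\le r\le1$. The set $\Omega_r$ has measure $\gg X_r^{-10}$. There is a function $R_r^*$ on $Y$ with $\|R^*_r\|_{32}\ll T^\eps$ such that
\[
 \frac1{rs}\int b(\zeta/r)\Theta(gA_\zeta\Psi)\,d\zeta\ll\|b\|_{C^3}\,W_r(g)^{1/4}\inf_{g\Omega_r}R_r^*
\]
for every $g\in\widetilde G$ and every smooth $b$ supported in $|u|\le1/4$.
\end{lemma}

\begin{proof}
The passage to $r$-coordinates is an affine symplectic map followed by a dilation by $\asymp X_r^{-1/2}$. So the Haar measure of $G$ is $\asymp X_r^2$ times a fixed Haar measure on the group of affine matrices. By \eqref{eq:quadric} and the definition of $Z_P$, the map $(u,P)\mapsto a_{ru}\ee(X_rZ_P)$ is a chart of this group near the identity, uniformly in $r$. Hence $\Omega_r$ has measure $\asymp X_r^2X_r^{-12}$.

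Let $Q=r[-\frac12,\frac12]^2$ and $b_j(\zeta)=e(\Re(j\zeta)/r)$, and put
\[
 R_r^*=1+\sum_{j\in\Z[i]}(1+|j|)^{-3}R_{Q,b_j}.
\]
Its norm is bounded by Proposition \ref{prop:mean}. Let $\omega=A_{\zeta'}\ee(Z_P)$ represent an element of $\Omega_r$. By Lemma \ref{lem:packet}, our integral equals
\[
 \frac1{rs}\int_Qb\Big(\frac{\zeta+\zeta'}r\Big)e(-Z_P(p_\zeta))\,\Theta(g\omega A_\zeta\Psi)\,d\zeta+O\big(\|b\|_\infty W_r(g)^{1/4}\big),
\]
and $W_Q(g\omega)\ll W_r(g)$. The new amplitude is supported inside $Q$, and its Fourier coefficients on $Q$ are $O(\|b\|_{C^3}(1+|j|)^{-3})$. The lemma follows.
\end{proof}

\section{Sup-norm}\label{sec:sup}

We prove Theorem \ref{thm:sup}. By \eqref{eq:fourier} we may assume that $1/2\le y\le T^{3/8}$. Choose $N$ and $B$ as in Lemma \ref{lem:height}. Then $s^{-1}\ll T^{1/3}$, and Lemma \ref{lem:period} gives
\begin{equation}\label{eq:start}
 e^{\pi T/2}\vartheta_T(z)\ll s^{-1}\Big|\int_{\mathcal R}\Theta(g_zA_\zeta\Psi)\,d\zeta\Big|.
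\end{equation}

\begin{lemma}\label{lem:inject}
Let $T^{-1/12}\ll r\le1$ and $g=g_za_{\zeta_0}$ with $\zeta_0\ll1$. Then $g\Omega_r$ injects into $Y$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\Gamma$ and $g^{-1}\gamma g\in\Omega_r\Omega_r^{-1}$. Write $g^{-1}\gamma g=a_\zeta\mathsf k$ as in \eqref{eq:product}. By \eqref{eq:convert}, the linear part of $\mathsf k$ is $1+O(T^{-2/3})$ in the coordinates $(v,w)$.

The linear part $\mathsf A$ of $a_\zeta\mathsf k$ preserves $\Lambda_g$ and is close to the identity. Its characteristic polynomial is integral, so $\mathsf A$ is unipotent. Applying $\mathsf A$ to an eigenvector gives $\zeta\ll T^{-2/3}$, and so $\mathsf A=1+O(T^{-2/3})$. The lattice $\Lambda_g$ is generated by vectors of length $O(y^{1/2})$, and its nonzero vectors have length $\gg y^{-1/2}$. Since $y\le T^{3/8}$, it follows that $\mathsf A=1$.

Thus $a_\zeta\mathsf k$ is the translation by some $\xi\in\Lambda_g$. Comparing linear parts in \eqref{eq:torus} gives $\zeta/r\ll1/X_r$. So $a_\zeta\mathsf k=1+O(1/X_r)$ in $r$-coordinates, and $|\xi|\ll Mr/X_r\ll T^{-1/3}$. Hence $\xi=0$.
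\end{proof}

For such $g$ and $r$, Lemma \ref{lem:majorant} now gives
\begin{equation}\label{eq:inf}
 \inf_{g\Omega_r}R_r^*\ll T^\eps X_r^{10/32}\ll T^{5/16+\eps}r^{15/16}.
\end{equation}

Take a smooth Whitney partition of unity on $\mathcal R$ with respect to the lines $\theta=0$. It has one bounded term supported in $\theta\le T^{-1/12}$. For each dyadic $r$ with $T^{-1/12}\ll r\le1$, it also has $O(1/r)$ terms $b_j((\zeta-\zeta_j)/r)$. Here $b_j$ is supported in $|u|\le1/4$ and $\|b_j\|_{C^3}\ll1$. The discs $|\zeta-\zeta_j|\le r$ have bounded overlap, and $\theta\gg r$ on them.

By Lemmas \ref{lem:packet} and \ref{lem:height}, the first term contributes to \eqref{eq:start}
\[
 \ll T^{1/3}\Big(\int_{\mathcal R}\theta^2H^2\Big)^{1/4}\Big(\int_{\theta\le T^{-1/12}}\theta^{-2/3}\Big)^{3/4}\ll T^{1/3-1/48+\eps}=T^{5/16+\eps}.
\]
For a given $r$, Lemma \ref{lem:height} gives $\sum_jW_r(g_za_{\zeta_j})\ll T^\eps r^{-4}$. By Lemma \ref{lem:majorant}, \eqref{eq:inf} and H\"older's inequality, the terms at scale $r$ contribute
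\[
 \ll T^{5/16+\eps}r^{15/16}\sum_jr\,W_r(g_za_{\zeta_j})^{1/4}\ll T^{5/16+\eps}r^{15/16-3/4}.
\]
Summing over $r$ proves Theorem \ref{thm:sup}. \qed

\section{The thirty-second moment}\label{sec:moment}

In this section $T_k=\pi k/\ell$ runs over $[T,2T]$, and the points $z_k$ lie in a fixed compact part of the region $|x|\le1/2$, $y\ge1/2$. Each $T_k$ belongs to $O(1)$ characters $\psi$. So Theorem \ref{thm:moment} will follow from
\begin{equation}\label{eq:goal}
 \sum_k|e^{\pi T_k/2}\vartheta_{T_k}(z_k)|^{32}\ll T^{10+\eps}.
\end{equation}
We take $N=M^{1/3}$ and $r=T^{-1/5}$. Then $\kappa=1$, $E(\xi)\asymp1+|\xi|_*$ and $X_r\asymp r^{-2}$.

\subsection{Changing the spectral parameter}

Let $T'=\tau^6T\in[T,2T]$. We mark with a prime the objects attached to $T'$, $M'=\tau^3M$ and $N'=\tau N$. Note that $H'\asymp H$. Let $h\in\widetilde G$ lift the map given by $(\lambda',\mu')\circ h=(\tau\lambda,\mu/\tau)$. By \eqref{eq:quadric},
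\begin{equation}\label{eq:osculate}
 (vw-M'^2)\circ h=\tau^2\big(vw-M^2+(\tau^{-4}-1)\mu^2\big).
\end{equation}
The next lemma shows that the single function $R_r^*$ controls all $T'$.

\begin{lemma}\label{lem:change}
There is a packet $\Psi'$ for $T'$ such that $|m_{T_k}(\Psi')|\gg s$ whenever $T_k-T'\ll1/r$, and
\[
 \frac1{rs}\int b(\zeta/r)\Theta(gA'_\zeta\Psi')\,d\zeta\ll\|b\|_{C^3}\,W_r(g)^{1/4}\inf_{gh\Omega_r}R_r^*
\]
for every $g$ and every smooth $b$ supported in $|u|\le1/8$.
\end{lemma}

\begin{proof}
Put $\mathsf q_M(v)=\Re(M(v-M)-\frac12(v-M)^2)$ and
\[
 h_0f(v)=\tau^{-1}e\big(\mathsf q_{M'}(v)-\mathsf q_M(\tilde v)\big)f(\tilde v),\qquad\tilde v=M+(v-M')/\tau.
\]
Let $\Psi'=h_0\Psi$. The cubic Taylor terms of $M^2\log\tilde v$ and $M'^2\log v$ at $v=M'$ agree. So, up to a constant phase, $\Psi'$ is a packet for $T'$ with profile $\varphi\cdot e(O(s))$. Since $s/r\to0$, this gives the lower bound for $m_{T_k}(\Psi')$.

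On phase space, $(v-M',\mu')\circ h_0=(\tau(v-M),\mu/\tau)$. Thus, for a suitable lift $h$, we have $h_0=h\,\ee(Z_0)$, where $Z_0$ is a bounded multiple of $\Re\mu^2$. In particular $\|Z_0\|_s\ll s$.

Let $|\zeta|\le r$ and $Z_1=(1-\tau^{-4})\Re(\zeta\mu^2)$, so that $\|Z_1\|_r\ll M^2r^5\ll1$. By \eqref{eq:osculate}, the path $\mathsf k(t)=A_{-t\zeta}h^{-1}A'_{t\zeta/\tau^2}h$ satisfies
\[
 \frac{d\mathsf k}{dt}=2\pi i\,\widehat{Z_1\circ a_{t\zeta}}\;\mathsf k,\qquad\|Z_1\circ a_{t\zeta}-Z_1(p_{t\zeta})\|_s\ll s/r .
\]
The Lie bracket of $\widetilde G$ is bounded in the norm $\|\cdot\|_s$. Hence $\mathsf k(1)\ee(Z_0)=e(\Phi(\zeta))\ee(Z)$, where $\|Z\|_s\ll s/r$ and $\Phi(\zeta)=\int_0^1Z_1(p_{t\zeta})\,dt$. That is,
\[
 A'_{\zeta/\tau^2}h_0=e(\Phi(\zeta))\,hA_\zeta\ee(Z).
\]
Lemma \ref{lem:packet}, applied at scale $s$, gives
\[
 \Theta(gA'_{\zeta/\tau^2}\Psi')=e(\Phi(\zeta))\Theta(ghA_\zeta\Psi)+O\big(sr^{-1}H(gha_\zeta)^{1/2}\big).
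\]
It also gives $H(gha_\zeta)\asymp H(ga_{\zeta/\tau^2}h_0)\asymp H(ga_{\zeta/\tau^2})$, so that $W_r(gh)\ll W_r(g)$. The function $\Phi(ru)$ has bounded derivatives for $|u|\le1$. We conclude by Lemma \ref{lem:majorant}.
\end{proof}

\subsection{Orthogonality in short windows}

Divide the integers $k$ into \emph{windows} of $\lfloor1/r\rfloor$ consecutive values, the last possibly shorter. In each window let $T'$ be the least $T_k$. Put $n=\lceil100(\ell+2\pi)/r\rceil$, and take a smooth $\chi$ supported in $[-1,1]$ with $\sum_{j\in\Z}\chi(t-j)=1$.

A \emph{strip} is a pair $(k,j)$ with $0\le j<n$. We attach to it $g_{k,j}=g_{z_k}a_{2\pi ij/n}$ and
\[
 S_{k,j}=s^{-1}\int_{\C/\ell\Z}\chi\Big(\frac{n\Im\zeta}{2\pi}\Big)e^{2i(T_k-T')\Re\zeta}\,\Theta(g_{k,j}A'_\zeta\Psi')\,d\zeta.
\]
By Lemma \ref{lem:period}, we have $e^{\pi T_k/2}\vartheta_{T_k}(z_k)\ll\sum_j|S_{k,j}|$.

From now on $u$ runs over $0,\ell/n,\dots,(n-1)\ell/n$. For a large constant $C$ put
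\begin{gather*}
 \mathcal N(g)=\#\{(v,w)\in\Lambda_g:\ |v+w|\le CT^{1/10},\ |v-w|\le CT^{-1/10}\},\\
 U(g)=\avg_u\big(W_r(ga_u)+\mathcal N(ga_u)\big).
\end{gather*}
A nonzero $\xi\in\Lambda_{z_k}$ contributes to $\mathcal N(g_{z_k}a_\zeta)$ only if $|\xi|\ll T^{1/10}$ and $\zeta$ lies in $O(1)$ discs of radius $\asymp T^{-1/10}|\xi|^{-1}\gg r$. By \eqref{eq:ball} and Lemma \ref{lem:height}, it follows that
\begin{equation}\label{eq:U}
 \avg_jU(g_{k,j})\ll T^\eps\qquad\text{for each }k.
\end{equation}

Within a window, we say that $\tilde g$ is \emph{close} to $g$ if, in $G$,
\begin{equation}\label{eq:close}
 \tilde g=ga_\zeta\ee(Z),\qquad Z\circ a_t=Z\ \text{ for all real }t,
\end{equation}
with $|\zeta|\le r/100$ and $\|Z\|'_r\le1$. Go through the strips of the window in order of increasing $U(g_{k,j})$. If a strip is close to an earlier \emph{leader}, put it in the class of one such leader. Otherwise make it the leader of a new class. In \eqref{eq:close}, the linear part of $a_\zeta\ee(Z)$ is $1+O(r)$ by \eqref{eq:convert}. So each $k$ occurs $O(1)$ times in a class.

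Let $(k,j)$ lie in the class with leader $g$. The operator $\ee(Z)$ commutes with $A'_t$ for real $t$, so Lemma \ref{lem:packet} applies along the whole strip. It gives $S_{k,j}=S^0_{k,j}+O(U(g_{k,j})^{1/4})$, where
\[
 S^0_{k,j}=s^{-1}\int_{\C/\ell\Z}\chi_{k,j}(\Im\zeta/r)\,e^{2i(T_k-T')\Re\zeta}\,\Theta(gA'_\zeta\Psi')\,d\zeta.
\]
Here $\chi_{k,j}$ has bounded derivatives and is supported in $[-\frac1{50},\frac1{50}]$. By \eqref{eq:U}, the error terms contribute $O(T^{1+\eps}r^{-32})=O(T^{8})$ to \eqref{eq:goal}.

Take coefficients with $\sum|c_{k,j}|^2=1$ on the class, and let
\[
 b(\zeta)=\sum c_{k,j}\,\chi_{k,j}(\Im\zeta/r)\,e^{2i(T_k-T')\Re\zeta}.
\]
Parseval's identity in $\Re\zeta$ gives $\int|(r\partial)^\alpha b|^2d\zeta\ll_\alpha r$ for every multi-index $\alpha$. Put $b_u(\zeta/r)=\chi(n\Re\zeta/\ell)\,b(u+\zeta)$. Sobolev's inequality then gives $\sum_u\|b_u\|_{C^3}^2\ll1/r$.

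We call $ga_uh\Omega_r$ the \emph{cell} of $(g,u)$, and write $\mathsf R(g,u)$ for the infimum of $R_r^*$ on it. Lemma \ref{lem:change}, the Cauchy--Schwarz inequality and duality give
\[
 \sum_{\rm class}|S_{k,j}^0|^2\ll\avg_uW_r(ga_u)^{1/2}\,\mathsf R(g,u)^2.
\]
We raise this to the sixteenth power and use H\"older's inequality. Since the leader has the least $U$ in its class,
\begin{equation}\label{eq:class}
 \sum_{\rm class}\frac{|S^0_{k,j}|^{32}}{U(g_{k,j})^9}\ll r\sum_u\frac{\mathsf R(g,u)^{32}}{\mathcal N(ga_u)}.
\end{equation}

\subsection{Spacing of the cells}

\begin{lemma}\label{lem:spacing}
Summing over the leaders $g$ of all windows, we have
\[
 \sum_{g,u}\frac{\mathsf R(g,u)^{32}}{\mathcal N(ga_u)}\ll T^\eps X_r^{10}.
\]
\end{lemma}

\begin{proof}
The linear parts of the elements $ga_uh$ lie in a fixed compact set, and those of $\Omega_r$ are $1+O(r)$. So we can split the cells into $O(1)$ families such that, within a family, $\mathcal C_1\cap\gamma\mathcal C_2\ne\emptyset$ forces $\gamma\in\Gamma$ to be a translation. Write $\mathcal C_i=g_ih_i\Omega_r$, where $g_i$ stands for $ga_u$, and let $M_i$ be the corresponding value of $M'$. We claim that for each $\mathcal C_1$ there are $O(\mathcal N(g_1))$ such pairs $(\gamma,\mathcal C_2)$.

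For such a pair, $g_1^{-1}\gamma^{-1}g_1$ is the translation by some $(v_0,w_0)\in\Lambda_{g_1}$, and
\[
 (g_2^{-1}g_1)(g_1^{-1}\gamma^{-1}g_1)\in h_2\Omega_r\Omega_r^{-1}h_1^{-1}.
\]
Apply this map to $(M_1e^\zeta,M_1e^{-\zeta})$ with $|\zeta|\le r$. By \eqref{eq:quadric} and \eqref{eq:osculate}, the image of this point under $h_1^{-1}$ has bounded $r$-coordinates with $\mu_r-\lambda_r^2\ll r^2$. By \eqref{eq:product}, the elements of $\Omega_r\Omega_r^{-1}$ preserve these properties. So the final image satisfies $vw-M_2^2\ll M^2r^4\asymp1/r$. As $g_2^{-1}g_1\in\mathcal G$ preserves $\Re(vw)$, we get
\[
 M_1\Re(w_0e^\zeta+v_0e^{-\zeta})+\Re(v_0w_0)+M_1^2-M_2^2\ll1/r\qquad(|\zeta|\le r).
\]
The left side is harmonic in $\zeta$. Estimating its first two derivatives at $0$ gives $w_0-v_0\ll T^{-1/10}$ and $w_0+v_0\ll T^{1/10}$. Thus there are at most $\mathcal N(g_1)$ choices for $\gamma$. Each determines $M_2^2$ up to $O(1/r)$, which leaves $O(1)$ windows.

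Fix $\gamma$ and the window, and suppose that both $\mathcal C_2$ and $\mathcal C_3$ occur. Then $g_2^{-1}g_3\in h_2(\Omega_r\Omega_r^{-1})^2h_2^{-1}$. By \eqref{eq:product} and \eqref{eq:osculate}, this element is $a_\zeta\mathsf k$, where $\zeta\ll r$ and $\mathsf k=1+O(r^2)$ in the primed $r$-coordinates. Also $\mathsf k\in\mathcal G$, and $\mathsf k=1+O(r)$ in $(v,w)$. Taking the logarithm gives $\mathsf k=\ee(Z)$, where $\|Z\|'_r\ll1$ and $Z$ is a bilinear form plus a constant.

Comparing determinants in $\mathcal G$ shows that the values of $u$ for the two cells differ by $O(r)$. Hence their leaders are related as in \eqref{eq:close}, with $\zeta\ll r$ and $\|Z\|'_r\ll1$. The pairs $(\zeta/r,Z)$ lie in a bounded set, and two leaders whose pairs are sufficiently near are close to each other. No leader is close to an earlier one. So there are $O(1)$ possibilities for $\mathcal C_3$, and the claim is proved.

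The claim implies that $\sum_{\mathcal C_1}\mathcal N(g_1)^{-1}\sum_{\gamma\in\Gamma}1_{\gamma\mathcal C_1}\ll1$. Multiply by $(R_r^*)^{32}$, integrate over $Y$, and apply Lemma \ref{lem:majorant}.
\end{proof}

\subsection{Completion of the proof}

By H\"older's inequality and \eqref{eq:U},
\[
 \Big(\sum_j|S^0_{k,j}|\Big)^{32}\ll T^\eps r^{-31}\sum_j\frac{|S^0_{k,j}|^{32}}{U(g_{k,j})^9}.
\]
Sum over $k$, and use \eqref{eq:class} and Lemma \ref{lem:spacing}. The result is $\ll T^\eps r^{-30}X_r^{10}\ll T^{10+\eps}$. This proves \eqref{eq:goal}, and hence Theorem \ref{thm:moment}. \qed

\section{Nodal domains}\label{sec:nodal}

Normalize $\|\phi_k\|_2=1$. Let $S_\beta(\phi_k)$ be the number of sign changes of $\phi_k$ on $\beta$. Let $\mathsf M(\phi_k)$ be the supremum of $|\int_{\beta'}\phi_k(iy)\,dy/y|$ over the subsegments $\beta'\subset\beta$. We quote from \cite[\S7]{Huang} the estimates
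\[
 N^\beta(\phi_k)\ge\tfrac12S_\beta(\phi_k)-O(1),\qquad\|\phi_k\|_{L^2(\beta)}\gg1,\qquad\sum_{T<k\le2T}\mathsf M(\phi_k)^2\ll T^\eps.
\]
The bound for $\mathsf M(\phi_k)$ in terms of $L(\frac12+it,\phi_k)$ given there also yields $\mathsf M(\phi_k)\ll T_k^{-1/2+\eps}$ under the Lindel\"of Hypothesis. Cutting $\beta$ at the sign changes, we get
\[
 1\ll\|\phi_k\|_{L^2(\beta)}^2\le\big(S_\beta(\phi_k)+1\big)\,\mathsf M(\phi_k)\sup_\beta|\phi_k|.
\]
The conditional part of Theorem \ref{thm:nodal} now follows from Theorem \ref{thm:sup}.

For the unconditional part, use the mean square bound above and Theorem \ref{thm:moment}. For all but $O(T^{1-\eps/2})$ values of $k\in(T,2T]$ they give $\mathsf M(\phi_k)\le T^{-1/2+\eps/2}$ and $\sup_\beta|\phi_k|\le T^{9/32+\eps/2}$. For these $k$ we have $S_\beta(\phi_k)\gg T^{7/32-\eps}$. \qed

\begin{thebibliography}{99}

\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018), 543--569.

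\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{Blomer} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu 19 (2020), 581--596.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa (4) 13 (1986), 449--472.

\bibitem{Borcherds} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem{Bourgain} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. 30 (2017), 205--224.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

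\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{FF} L. Flaminio and G. Forni, \emph{On effective equidistribution for higher step nilflows}, arXiv:1407.3640.

\bibitem{Folland} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{GRS} A. Ghosh, A. Reznikov and P. Sarnak, \emph{Nodal domains of Maass forms I}, Geom. Funct. Anal. 23 (2013), 1515--1568.

\bibitem{GZK} S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. 360 (2020), 106889.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994), 161--181.

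\bibitem{Huang} B. Huang, \emph{Sup-norm and nodal domains of dihedral Maass forms}, Comm. Math. Phys. 371 (2019), 1261--1282.

\bibitem{HX} B. Huang and Z. Xu, \emph{Sup-norm bounds for Eisenstein series}, Forum Math. 29 (2017), 1355--1369.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem{Maass} H. Maass, \emph{\"Uber eine neue Art von nichtanalytischen automorphen Funktionen und die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. 121 (1949), 141--183.

\bibitem{MW} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank I}, arXiv:2108.01040.

\bibitem{Schippa} R. Schippa, \emph{Decoupling for complex curves and improved decoupling for the cubic moment curve}, arXiv:2302.10884.

\bibitem{Templier} N. Templier, \emph{Hybrid sup-norm bounds for Hecke--Maass cusp forms}, J. Eur. Math. Soc. 17 (2015), 2069--2082.

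\bibitem{Wongkew} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993), 177--184.

\bibitem{Young} M. P. Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. 69 (2018), 1151--1161.

\end{thebibliography}

\end{document}
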